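\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ends}{ends}

\begin{document}

\title{Lacunary sequences with nearly optimal discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

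\begin{abstract}
We prove that the first $N$ terms of any lacunary sequence have a dilation whose discrepancy modulo one is $N^{-1+o(1)}$. The exponent is optimal, and no arithmetic assumption is made on the sequence. The dilation factor is constructed from random digits that are slightly biased according to the error accumulated so far.
\end{abstract}
\maketitle

\section{Introduction}

Consider positive numbers $a_1,a_2,\dots$ that grow at least geometrically, and the points $a_1x,\dots,a_Nx$ on the circle $\R/\Z$. For a typical $x$ these points resemble independent uniform random variables, and their distribution differs from the uniform one by about $N^{-1/2}$.

The points are sensitive to at least a constant times $N$ binary digits of $x$. This suggests that a well chosen $x$ might spread them almost as evenly as an arithmetic progression, with an error close to $1/N$. How small the error can be made is a question that goes back to Korobov \cite{K}, who asked it for the powers of an integer. The known constructions use the arithmetic of a particular sequence. We determine the optimal exponent, for $N$ given in advance, for all lacunary sequences.

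\subsection{Main result}

\begin{definition}
Let $q>1$. Positive real numbers $a_1,\dots,a_N$ are called \emph{$q$-lacunary} if $a_{n+1}\ge qa_n$ for all $n<N$. The \emph{discrepancy} of points $y_1,\dots,y_N\in\R/\Z$ is
\[
D_N(y_n)=\sup_I\Big|\frac1N\#\{n\le N: y_n\in I\}-|I|\Big|,
\]
where the supremum is over all arcs $I$.
\end{definition}

\begin{example}\label{ex}
(i) Let $a_n=2^n$ and $N=2^k$. If the binary expansion of $x$ repeats a de Bruijn word of order $k$, then each arc $[j/N,(j+1)/N)$ contains exactly one point, so $D_N(a_nx)\le2/N$.

(ii) Let $a_{n+1}=2a_n+c_n$, with arbitrary $c_n\ge0$. The points $y_n=a_nx$ satisfy $y_{n+1}=2y_n+c_nx$. The shift $c_nx$ may be decided by digits of $x$ far earlier than those that decide $y_n$, and one digit may decide a large fraction of all the shifts. The construction in (i) has no analogue here. This family already contains the main difficulties of the general case.
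\end{example}

\begin{theorem}\label{main}
For every $q>1$ there is $C=C(q)$ with the following property. For every $N\ge3$ and all $q$-lacunary numbers $a_1,\dots,a_N$ there is $x\in\R$ such that
\[
D_N(a_nx)\le\frac1N\exp\big(C\sqrt{\log N\log\log N}\,\big).
\]
\end{theorem}

\begin{remark}
(i) Any $N$ points have discrepancy at least $1/N$. Hence every lacunary sequence satisfies
\[
\inf_x D_N(a_nx)=N^{-1+o(1)}.
\]
If the $a_n$ are integers, one can take $x\in[0,1)$.

(ii) The number $x$ depends on $N$. We do not prove that one $x$ serves all $N$, and we do not know whether the factor $N^{o(1)}$ can be replaced by a power of $\log N$.
\end{remark}

\subsection{Proof strategy}

When the binary digits $\xi_s=\pm1$ of $x$ are revealed one at a time, the error becomes a vector valued martingale $\sum_s\xi_sv_s$. Giving $\xi_s$ the bias $-\ip{M}{v_s}$ produces the drift $-(v_s\otimes v_s)M$, which can be used to cancel an earlier error. The obstacle is that $v_s$ depends on the earlier digits. For general martingales this is fatal, because $v_s$ may always be orthogonal to the current sum. In our case the conditional expectation of $v_s\otimes v_s$ changes at only a few times. They correspond to approximate relations $ha_n\approx h'a_{n'}$, which we call resonances.

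The proof rests on a dichotomy. We will say, roughly, that a term is an \emph{end} if no chain of very accurate resonances leads from it to a later term. In a stretch of digits containing $X$ ends, a single digit affects only about $X$ of the operators $v_s\otimes v_s$. A feedback rule then reduces the error made in this stretch to that of $X$ independent points. If $X$ is large, the ends themselves provide the missing control, because near an end the digits can push the error in every direction. We cut the digits into stretches in which $X$ decreases geometrically, and use the ends of later stretches to remove what earlier stretches left behind.

We can prove the nondegeneracy at the ends only on an event of probability $\exp(-N^{o(1)})$. This is enough, since all our other estimates fail with a much smaller probability.

\subsection{Related results}

Philipp \cite{P} proved that for a lacunary sequence of integers and almost every $x$, the upper limit of $\sqrt{N/\log\log N}\,D_N(a_nx)$ is positive and finite. Fukuyama \cite{F} computed it for geometric progressions. Two-term Diophantine relations between the $a_n$ play a central role in this metric theory; see \cite{AB}.

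Much less is known about the best $x$. For $a_n=b^n$ with an integer $b\ge2$, Levin \cite{L99} constructed $x$ with $D_N=O((\log N)^2/N)$. For $a_n=n!$, Aleksenko \cite{Al} obtained $O((\log N)/N)$. For $a_n=\theta^n$ with a real $\theta>1$, Levin \cite{L75} obtained $O((\log N)^{3/2}/\sqrt N)$. Aistleitner, Becher, Scheerer and Slaman \cite{ABSS} reached $O(N^{-1/2})$ in all integer bases at once, and described this order as a barrier for probabilistic constructions. In these results one $x$ works for all $N$. For general lacunary sequences we know of no published bound of the form $N^{-1/2-c}$, even when $x$ may depend on $N$.

Several of our tools come from elsewhere. Martingale approximation of lacunary sums is classical; see \cite{PS}. Biases that are linear in the accumulated error appear in the self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS}. Passing an error on to the remaining signs by least squares is the idea of the Gram--Schmidt walk \cite{BDGL}. Both algorithms need vectors that do not depend on the signs; see \cite[Chap.~10]{BN} for a discussion of this restriction. The entropy argument in Proposition \ref{rare} is the pinning lemma of Montanari \cite{Mo} and Raghavendra and Tan \cite{RT}. The reduction to integers in Lemma \ref{reduce} follows an idea of Frank and Tardos \cite{FT}. The use of subharmonicity in Lemma \ref{dirichlet} is in the spirit of Borwein and Erd\'elyi \cite{BE}.

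\subsection{Organization of the paper}

Section \ref{S2} defines the martingale and the decomposition of the digits into stretches. Section \ref{S3} lists the intermediate results. Their proofs, followed by the proof of Theorem \ref{main}, are in Section \ref{S4}.

\section{Dyadic approximations}\label{S2}

\subsection{The digit martingale}

We fix $q$ and assume that $N$ is large. The letters $C,c$ denote positive constants that depend only on $q$ and may change from line to line. Let $e(y)=e^{2\pi iy}$ and
\[
T=N^2,\quad L=\lceil\log_2T\rceil,\quad w=L^3,\quad W=L^8,\quad U=\exp\big(\sqrt{L\log L}\big).
\]
Our goal is the bound $ND_N\le U^C$. A quantity is called \emph{negligible} if its size is at most $2^{-w+CL^2}$, once any test function involved is normalized in $L^2$. A sum of $T^{CL}$ negligible quantities is negligible.

We will work with numbers $b_1,\dots,b_N$ and write $\lambda_n=\log_2b_n$. For $1\le s\le T$ let
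\[
\Lambda_s=\big\{hb_n+h'b_{n'}:\ h,h'\in\Z,\ 1\le|h|,|h'|\le T,\ |\lambda_n-s|\le2w,\ |\lambda_{n'}-s|\le2w\big\}.
\]

\begin{assumption}\label{ass}
(i) The numbers $b_n$ are $q$-lacunary and lie in $[1,2^{T/2}]$.

(ii) Every $\gamma\in\Lambda_s$ with $|\gamma|>2^{s-2}$ is at distance at least $2^{s-w}$ from $2^{s-1}\Z$.
\end{assumption}

By (i), an interval of length one contains at most $C$ of the numbers $\lambda_n$.

Let $\P$ be Lebesgue measure on $[-1/2,1/2)$. Let $\F_t$ be generated by the partition into $2^t$ equal intervals, and let $\E_t=\E(\,\cdot\mid\F_t)$. We write $x_t$ for the left endpoint of the interval of this partition that contains $x$. We put $\xi_t=-1$ if $x_t=x_{t-1}$ and $\xi_t=1$ otherwise. If $g_t$ is $\F_{t-1}$-measurable and $|g_t|<1$, the probability measure $\Q$ with density $\prod_{t\le T}(1+g_t\xi_t)$ is called the \emph{law with biases} $g_t$. Under this law, $\xi_t-g_t$ are martingale differences.

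Let $\mc H$ be the space of real trigonometric polynomials of degree at most $T$ and mean zero, with the inner product and norm of $L^2(\R/\Z)$. For $X\ge1$ let
\[
|f|_X^2=\sum_h(X+|h|)\,|\hat f(h)|^2,\qquad\text{so that}\qquad\|f\|_\infty\le C\sqrt L\,|f|_X .
\]
Define $\phi_y\in\mc H$ by $\ip f{\phi_y}=f(y)$, and let $S(x)=\sum_n\phi_{b_nx}$. Define $\F_{s-1}$-measurable vectors $v_s$, and operators $B_{s,t}$ for $t<s$, by
\[
\E_sS-\E_{s-1}S=\xi_sv_s,\qquad B_{s,t}=\E_t(v_s\otimes v_s).
\]
Here $(v\otimes v)f=\ip fv\,v$. The symbol $\preceq$ denotes the order of quadratic forms.

\subsection{Resonances}

\begin{definition}
We say that $t<s$ is a \emph{revelation time} for $s$, and write $t\to s$, if $s-t\le2w$ or if some $\gamma\in\Lambda_s$ satisfies $\big|\log_2|\gamma|-t\big|\le w+1$.
\end{definition}

\begin{definition}
Let $G_t$ be the graph on $\{1,\dots,N\}$ in which $n\ne n'$ are adjacent if $|hb_n-h'b_{n'}|\le2^{t+w}$ for some integers $1\le h,h'\le T$. An index $n$ is a \emph{$t$-end} if $\lambda_n\ge t+W$ and $n$ is the largest vertex of its component in the restriction of $G_t$ to $\{n':\lambda_{n'}\ge\lambda_n-2w\}$. We write $\ends(t^-,t^+)$ for the number of $t^-$-ends $n$ with $\lambda_n\le t^+-W$.
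\end{definition}

The graphs $G_t$ increase with $t$, so $\ends(t^-,t^+)$ is nonincreasing in $t^-$.

\subsection{Blocks, rounds and levels}\label{schedule}

Suppose that $\lambda_n\ge W$, and let $l_n=\lceil\lambda_n\rceil$. The \emph{window} of $n$ is the set of integers $I_n=(l_n-3w,l_n+2w]$. Let $s_n$ be the largest integer not exceeding $l_n-5w$ such that no $\gamma\in\bigcup_{s\in I_n}\Lambda_s$ satisfies $\big|\log_2|\gamma|-s_n\big|\le w$. We will see that $s_n\ge l_n-W$. The \emph{block} of $n$ is $(s_n,l_n+2w]$, and its \emph{covariance} and \emph{phases} are
\[
\Sigma_n=\sum_{s\in I_n}B_{s,s_n},\qquad\theta_n(x)=\big(b_{n'}x\bmod1:\ |\lambda_{n'}-l_n|\le5w\big).
\]

Let $p$ and $R$ be positive integers, to be chosen later. We partition $(0,T]$ into intervals, from right to left. Given a right endpoint $t^+$, an interval of \emph{level} $j$ is $(t^-,t^+]$, where $t^-\ge0$ is the largest integer with $\ends(t^-,t^+)\ge2^j$. We form $pR$ intervals of level $0$, then $pR$ of level $1$, and so on. When no such $t^-$ exists, we take $t^-=0$ and stop. Let $J\le L$ be the level of this last interval. Every interval of level $j\le J$ satisfies
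\begin{equation}\label{fewends}
\ends(t^-+1,t^+)<2^j.
\end{equation}

Let $j<J$. In each interval of level $j$ we select $m_j=\lceil2^jL^{-9}\rceil$ of the ends counted by $\ends(t^-,t^+)$, with values $\lambda_n$ at least $3W$ apart. Their blocks are disjoint and lie in that interval. We group the intervals of level $j$ into $p$ \emph{rounds} of $R$ consecutive intervals. The \emph{covariance of a round} is the average of $\Sigma_n$ over its $Rm_j$ selected ends.

\section{Control of the approximations}\label{S3}

We collect here the steps leading to Theorem \ref{main}. Assumption \ref{ass} is in force after the first lemma.

\subsection{Preliminary estimates}

\begin{lemma}\label{reduce}
It suffices to prove Theorem \ref{main} for numbers satisfying Assumption \ref{ass}.
\end{lemma}

\begin{lemma}\label{scales}
Consider the nonzero combinations $\gamma$ of $d$ given real numbers with integer coefficients in $[-H,H]$. Then $\lfloor\log_2|\gamma|\rfloor$ takes at most $Cd\log(2dH)$ values.
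\end{lemma}

By a \emph{net} for a random object we mean a finite set of its possible values that approximates each of its values with negligible error.

\begin{lemma}\label{basic}
\begin{enumerate}[label=(\roman*)]
\item We have $|\ip f{v_s}|\le L^4\|f\|_\infty$ for $f\in\mc H$, and $\|B_{s,t}\|\le L^7$ for $t\le s-2w$.
\item Each $s$ has at most $L^8$ revelation times. If $t<s$ is not one of them, then $B_{s,t}-B_{s,t-1}$ is negligible.
\item We have $s_n\ge l_n-W$ and $\|\Sigma_n\|\le L^{11}$. If $\theta_n(x)-\theta_n(x')$ is negligible modulo one, then $\Sigma_n(x)-\Sigma_n(x')$ is negligible.
\item Each of $v_s$, $B_{s,t}$ and $\Sigma_n$ has a net with at most $\exp(CL^6)$ elements.
\end{enumerate}
\end{lemma}

\subsection{Intervals with few ends}

The next result bounds the influence of a single digit.

\begin{proposition}\label{mult}
Suppose that $\ends(t^-,t^+)\le X$, where $X\ge1$. Then every $t\ge t^-+W$ is a revelation time for at most $L^CX$ times $s\le t^+$.
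\end{proposition}

This bound makes it possible to cancel the noise within an interval, even in the presence of additional biases $\beta_s$ that serve another purpose.

\begin{proposition}\label{local}
Let $U\le Z\le T^{1/4}$ and $1\le X\le T$, and suppose that $\ends(t^-+1,t^+)\le X$. There is a rule that computes $\alpha_s\in[-1/Z,1/Z]$, for $s\in(t^-,t^+]$, from $(\xi_t,\beta_t)_{t<s}$ and has the following property. Let $\beta_s$ be predictable with $|\beta_s|\le1/Z$, and let $\Q$ be a law whose biases on $(t^-,t^+]$ are $\alpha_s+\beta_s$. Then for every $f\in\mc H$,
\[
\Q\bigg(\Big|\sum_{t^-<s\le t^+}(\xi_s-\beta_s)\ip f{v_s}\Big|>Z^5|f|_X\bigg)\le e^{-2Z}.
\]
\end{proposition}

\subsection{Intervals with many ends}

The following lemma says that a lacunary sum of dilates of a polynomial cannot nearly vanish near its last term. It is the only source of the factor $U$.

\begin{lemma}\label{dirichlet}
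Let $r_0=1$ and $0<r_j\le q^{-j/2}$ for $1\le j\le k$, where $k\le T$. For all complex $f_1,\dots,f_T$,
\[
\sum_{\rho\ge2^{-w}}\bigg|\sum_{(h,j):\,hr_j=\rho}f_h\bigg|^2\ge U^{-C}\sum_{h=1}^T|f_h|^2.
\]
\end{lemma}

\begin{proposition}\label{elliptic}
There is $\tau=U^{-C}$ with the following property. Let $y,y'$ be independent, with the same bounded density on $[0,1/2)$, and let $\psi$ be the density of $y-y'$. If $n$ is counted by $\ends(t^-,t^+)$, then
\[
\E(\psi\Sigma_n)\succeq\big(3\tau-L^C\,\E|\E_{t^+}\psi-\E_{t^-}\psi|\big)I .
\]
\end{proposition}

From now on $p=\lceil10L^{12}/\tau\rceil$. Let $\mc E(u)$ be the event that the covariance of every round is $\succeq uI$.

\begin{proposition}\label{rare}
One can choose $R\le U^C$ and $Z_0\le U^C$ so that, for $Z\ge Z_0$, every law $\Q$ with biases in $[-2/Z,2/Z]$ satisfies $\Q(\mc E(\tau/2))\ge e^{-Z/2}$.
\end{proposition}

\section{Proofs}\label{S4}

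\begin{remark}\label{tools}
Besides the standard inequalities of Azuma--Hoeffding, Pinsker and Bernstein, we need the following facts.

(i) (Selberg polynomials; see \cite[Chap.~1]{M}.) For every arc $I$ there are real trigonometric polynomials $f^-\le\mathbf 1_I\le f^+$ of degree at most $T$, with means $|I|\mp1/(T+1)$ respectively, and with $|\widehat{f^\pm}(h)|\le2/|h|$ for $h\ne0$.

(ii) (Matrix Freedman inequality \cite{Tr}.) Let $Y_t$ be a martingale of symmetric $d\times d$ matrices with $Y_0=0$ and increments of norm at most $b$. Let $V_t$ be the sum of the conditional expectations of the squares of its first $t$ increments. The probability that $\|Y_t\|\ge u$ and $\|V_t\|\le v$ for some $t$ is at most
\[
2d\exp\Big(-\frac{u^2}{2v+2bu/3}\Big).
\]
We also apply this to scalars and to sums of independent matrices.

(iii) If $-B\preceq A\preceq B$, then $A^2\preceq\|B\|B$. Indeed, $A=B^{1/2}KB^{1/2}$ for a symmetric $K$ with $\|K\|\le1$.
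\end{remark}

\begin{proof}[Proof of Lemma \ref{reduce}]
By decreasing $q$ we may assume that $q=1+1/m$ for an integer $m$. Let $H=N^4$. Consider the set of $a'\in\R^N$ such that, for all $h\in\Z^N\cap[-H,H]^N$, we have $h\cdot a'\ge1$ if $h\cdot a>0$ and $h\cdot a'=0$ if $h\cdot a=0$. This polyhedron contains a multiple of $a$ and lies in the positive orthant, so it has a vertex. After multiplying the vertex by the absolute value of the determinant in Cramer's rule, we get an integer point $a'$ of the polyhedron with entries at most $N!H^N$. It is $q$-lacunary, because $ma_{n+1}-(m+1)a_n\ge0$.

Let $F(y)=\prod_n\cos^{2H}(\pi y_n)$. This polynomial has degree $H$ in each variable and nonnegative Fourier coefficients. For every real $u$, the mean value of $x\mapsto F(xa-ua')$ over $\R$ is
\[
\sum_{h\cdot a=0}\hat F(h)\,e(-u\,h\cdot a')=\sum_{h\cdot a=0}\hat F(h)\ge\hat F(0)\ge(2H+1)^{-N}.
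\]
On the other hand, $F(y)\le e^{-N^2}$ if some $y_n$ is farther than $1/N$ from $\Z$. Hence for some $x$, each $a_nx$ is within $1/N$ of $a_n'u$ modulo one. Then $D_N(a_nx)\le D_N(a_n'u)+2/N$.

Finally let $b_n=\eta a_n'$ with $\eta\in[1,2]$. Assumption \ref{ass} (i) holds. Fix $s$ and $\gamma_0=ha_n'+h'a_{n'}'$. If $|\gamma_0|\le2^{s-3}$, then $|\eta\gamma_0|\le2^{s-2}$. Otherwise, the set of $\eta$ for which $\eta\gamma_0$ is within $2^{s-w}$ of $2^{s-1}\Z$ has measure at most $C2^{-w}$. There are at most $4T^4$ pairs $(s,\gamma_0)$, so some $\eta$ satisfies (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{scales}]
If there are at least $2k$ values, we can choose $k$ combinations, each more than twice as large in absolute value as the previous one. Their $2^k$ subset sums are distinct and have coefficients in $[-kH,kH]$. Thus $2^k\le(2kH+1)^d$, which gives $k\le Cd\log(2dH)$.
\end{proof}

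\begin{proof}[Proof of Lemma \ref{basic}]
For every real $\gamma$,
\begin{equation}\label{char}
|\E_te(\gamma x)|\le2^t/|\gamma|,\qquad|\E_te(\gamma x)-e(\gamma x)|\le2\pi|\gamma|2^{-t}.
\end{equation}
Hence $(\E_s-\E_{s-1})e(\gamma x)=\xi_sc_s(\gamma)e(\gamma x_{s-1})$, where $c_s(\gamma)$ is a constant of modulus at most $C\min(|\gamma|2^{-s},2^s/|\gamma|)$. So the indices with $|\lambda_n-s|>2w$ make a negligible contribution to $\ip f{v_s}$. There are at most $Cw$ other indices, and each contributes at most $\|f\|_\infty$. If $t\le s-2w$, they have $b_n\ge2^t$, so the conditional second moment of each contribution is at most $\E_tf(b_nx)^2\le2\|f\|^2$. This proves (i).

Up to a negligible error, therefore,
\begin{equation}\label{expand}
v_s\otimes v_s=\sum_{\gamma\in\Lambda_s}A_{s,\gamma}\,e(\gamma x_{s-1}),\qquad\sum_\gamma\|A_{s,\gamma}\|\le T^C,
\end{equation}
with deterministic complex matrices $A_{s,\gamma}$. Summing a geometric series gives $|\E_te(\gamma x_{s-1})|\le2^t/\operatorname{dist}(\gamma,2^{s-1}\Z)$. By Assumption \ref{ass} (ii), for $\gamma\in\Lambda_s$ and $t\le s-2w$,
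\begin{equation}\label{dich}
\E_te(\gamma x_{s-1})=
\begin{cases}
e(\gamma x)+O(2^{-w})&\text{if }|\gamma|\le2^{t-w},\\
O(2^{-w})&\text{if }|\gamma|\ge2^{t+w}.
\end{cases}
\end{equation}
Apply Lemma \ref{scales} with $d\le Cw$ and $H=2T$. It shows that at most $Cw^2L=CL^7$ integers lie within $w+1$ of some $\log_2|\gamma|$, both for $\gamma\in\Lambda_s$ and for $\gamma\in\bigcup_{s\in I_n}\Lambda_s$. Together with \eqref{dich}, this gives (ii) and $s_n\ge l_n-W$. The bound on $\|\Sigma_n\|$ follows from (i). By \eqref{expand}, \eqref{dich} and the choice of $s_n$, the operator $\Sigma_n$ is a $T^C$-Lipschitz function of $\theta_n(x)$, up to a negligible error. This proves (iii).

In the same sense, $v_s$ is a $T^C$-Lipschitz function of the at most $Cw$ numbers $b_nx_{s-1}\bmod1$ with $|\lambda_n-s|\le2w$, and $B_{s,t}$ is such a function of the numbers $b_nx_t\bmod1$. Rounding all these phases to multiples of $2^{-w}$ gives (iv).
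\end{proof}

\begin{proof}[Proof of Proposition \ref{mult}]
Let $A$ be the set of $n$ with $t+W\le\lambda_n\le t^++2w$ for which there are $n'$ and $1\le h,h'\le T$ with
\begin{equation}\label{res}
2^{t-w-1}\le|hb_n-h'b_{n'}|\le2^{t+w+1}.
\end{equation}
If $t\to s$ and $t+2W\le s\le t^+$, then $|s-\lambda_n|\le2w$ for some $n\in A$. So it suffices to show that $|A|\le L^CX$.

For each $d=W,2W,4W,\dots$ up to $T$, cut $[t+d,t+2d)$ into $L^3$ equal parts. Remove $[t^+-2W,\infty)$, and remove all points within distance $W$ of $\lambda_n$ for the ends $n$ counted by $\ends(t^-,t^+)$. This discards at most $CWX$ elements of $A$ and leaves at most $L^5+X$ segments. Fix one such segment $\Delta\subset[t+d,t+2d)$, and put $\lambda^*=\sup\Delta+L+1$. We will show that at most $CL^2w$ indices $n\in A$ have $\lambda_n\in\Delta$.

Take such an $n$, and $n'$ as in \eqref{res}. Then $|\lambda_{n'}-\lambda_n|\le L+1$. Likewise, along an edge of $G_{t^-}$ in the range under consideration, $\lambda$ changes by at most $L+1$. No index $m$ with $\lambda_n-L-1\le\lambda_m\le\lambda^*$ is a $t^-$-end. So from each such $m$ a path in $G_{t^-}$ leads to a larger index without going below $\lambda_m-2w$. Concatenate these paths, stop on first passing $\lambda^*$, and erase loops. We obtain paths from $n$ and $n'$ to indices $n_*$ and $n_*'$ whose $\lambda$-values lie in $(\lambda^*,\lambda^*+L+1]$. Each path stays above $\lambda_n-3w$ and has at most $C(dL^{-3}+w)$ edges.

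The \emph{height} of a positive rational is the larger of its numerator and denominator. Along each edge, the ratio of the two $b$'s is a rational of height at most $T$, up to a relative error $C2^{t^-+4w}/b_n$. Since $t\ge t^-+W$, the sum of these errors is far smaller than the relative error in \eqref{res}. Multiplying along both paths and using \eqref{res}, we get
\[
\log(b_{n_*}/b_{n_*'})=\log r_n+\eps_n,\qquad2^{t-2w}\le b_n|\eps_n|\le2^{t+2w},
\]
where $r_n$ is a rational of height at most $T^{C(dL^{-3}+w)}\le2^{d/5}$.

Suppose that two such indices $n,m$ lead to the same pair $(n_*,n_*')$. Then $|\log(r_n/r_m)|\le2^{2w+1-d}<2^{-2d/5}$, which forces $r_n=r_m$. Hence $\eps_n=\eps_m$ and $|\lambda_n-\lambda_m|\le4w$. There are at most $CL^2$ pairs $(n_*,n_*')$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $t_*=t^-+W+1$. We put $\alpha_s=0$ for $s\le t_*$. These times contribute at most $L^{13}|f|_X$ to the sum. We condition on $\F_{t_*}$, and from now on all times lie in $(t_*,t^+]$.

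Let $\mc D$ be the Fourier multiplier $L^{-5}(X+|h|)^{-1/2}$. In this proof we write $v_s$ for $\mc Dv_s$ and $B_{s,t}$ for $\mc DB_{s,t}\mc D$. The test function becomes $\mc D^{-1}f$, which has norm $L^5|f|_X$. Put $\bar B_s=B_{s,t_*}$. For $t\to s$, let $\mu_{s,t}=1$ if $s-t\le2w$ and $\mu_{s,t}=1/X$ otherwise. By Lemma \ref{basic} and Proposition \ref{mult}, there is $k\le L^C$ such that
\begin{equation}\label{hyp}
\|v_s\|\le1,\quad\|B_{s,t-1}\|,\|\bar B_s\|\le\mu_{s,t},\quad\#\{t:t\to s\}\le k,\quad\sum_{s:\,t\to s}\mu_{s,t}\le k .
\end{equation}
Define the deterministic operators $\Gamma_t=Z^4I+\sum_{s>t}\bar B_s$.

\medskip
\emph{Step 1. Decomposition of the covariances.}
Let $g_t=\alpha_t+\beta_t$ and $\zeta_t=\xi_t-g_t$, and let
\[
\pi_{s,t}=\prod_{t'\le t,\ t'\to s}(1+g_{t'}\xi_{t'})^{-1}\in[0.9,1.1].
\]
Write $B_{s,t}=B_{s,t-1}+\xi_tB'_{s,t}$ with $B'_{s,t}$ measurable with respect to $\F_{t-1}$. Since $B_{s,t}\succeq0$ for both values of $\xi_t$, we have $\pm B'_{s,t}\preceq B_{s,t-1}$. For $t\to s$, the identity $\xi_t/(1+g_t\xi_t)=\zeta_t/(1-g_t^2)$ gives
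\begin{equation}\label{incr}
\pi_{s,t}B_{s,t}-\pi_{s,t-1}B_{s,t-1}=\zeta_tA_{s,t},\qquad A_{s,t}=\frac{\pi_{s,t-1}}{1-g_t^2}\,(B'_{s,t}-g_tB_{s,t-1}).
\end{equation}
The operator $A_{s,t}$ is $\F_{t-1}$-measurable and satisfies $\pm A_{s,t}\preceq2B_{s,t-1}$. By Lemma \ref{basic} (iv), it has a net of size $\exp(L^C)$. For other $t$, the left side of \eqref{incr} is negligible. So, up to a negligible error,
\begin{equation}\label{decomp}
\pi_{s,s-1}\,v_s\otimes v_s=\bar B_s+\sum_{t:\,t\to s}\zeta_tA_{s,t}.
\end{equation}

\medskip
\emph{Step 2. The rule.}
We cancel each error as if the future covariances were $\bar B_s$. By \eqref{decomp} this creates new errors, which we treat in the same way. The errors are indexed by words $\omega=((t_0,s_0),\dots,(t_l,s_l))$. We call $|\omega|=l$ the length of $\omega$, and put $s(\omega)=s_l$ and $\mc J(\omega)=\{t_0,\dots,t_l\}$. Each word carries a vector $z_\omega$, and we put $h_\omega=\Gamma_{s(\omega)}^{-1}z_\omega$.

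The words of length zero are $((s,s))$, with $z_\omega=\zeta_sv_s$. Call $s$ \emph{free} for $\omega$ if $s>s(\omega)$ and no element of $\mc J(\omega)$ is a revelation time for $s$. The children $\omega'$ of $\omega$ are obtained by appending one letter, in one of two ways.
\begin{enumerate}[label=(\alph*)]
\item For every free $s$ and every $t\to s$, append $(t,s)$ and put $z_{\omega'}=-\zeta_tA_{s,t}h_\omega$.
\item For every $s>s(\omega)$ that is not free, append $(t,s)$, where $t$ is the least element of $\mc J(\omega)$ with $t\to s$, and put $z_{\omega'}=\bar B_sh_\omega$.
\end{enumerate}
The set of words is deterministic, and $z_\omega$ is $\F_{s(\omega)}$-measurable. The purpose of (b) is to ensure that $z_\omega$ contains exactly one factor $\zeta_t$ for each $t\in\mc J(\omega)$. We only use words of length at most $3L$, and there are at most $T^{CL}$ of them. Let
\begin{equation}\label{rule}
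\alpha_s=-\pi_{s,s-1}\sum_{\omega:\ |\omega|<3L,\ s\text{ free for }\omega}\ip{v_s}{h_\omega}
\end{equation}
if the right side lies in $[-1/Z,1/Z]$, and let $\alpha_s=0$ otherwise.

Since $z_\omega=\Gamma_{s(\omega)}h_\omega$, formula \eqref{decomp} gives, up to a negligible error,
\[
z_\omega-\sum_{s\text{ free for }\omega}\pi_{s,s-1}(v_s\otimes v_s)h_\omega=Z^4h_\omega+\sum_{\omega'\text{ child of }\omega}z_{\omega'} .
\]
Sum this over $|\omega|<3L$, and note that $\xi_s-\beta_s=\zeta_s+\alpha_s$. If \eqref{rule} holds for all $s$, we obtain, up to a negligible error,
\begin{equation}\label{telescope}
\sum_s(\xi_s-\beta_s)v_s=Z^4\sum_{|\omega|<3L}h_\omega+\sum_{|\omega|=3L}\Gamma_{s(\omega)}h_\omega .
\end{equation}

\medskip
\emph{Step 3. An operator bound.}
We claim that with probability at least $1-e^{-3Z}$,
\begin{equation}\label{opbound}
\sum_s\Gamma_s^{-1}\Big(v_s\otimes v_s+\sum_{t:\,t\to s}(B_{s,t-1}+\bar B_s)\Big)\Gamma_s^{-1}\preceq CkZ^{-4}I .
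\end{equation}
We have $\Gamma_{s-1}=\Gamma_s+\bar B_s$ and $\bar B_s\preceq\Gamma_s$. Hence $\Gamma_s^{-1}\bar B_s\Gamma_s^{-1}\preceq2(\Gamma_s^{-1}-\Gamma_{s-1}^{-1})$, and so $\sum_s\Gamma_s^{-1}\bar B_s\Gamma_s^{-1}\preceq2Z^{-4}I$. Let
\[
Y_t=Z^4\sum_{(t',s)}\pi_{s,t\wedge(t'-1)}\,\Gamma_s^{-1}B_{s,t\wedge(t'-1)}\Gamma_s^{-1},\qquad
V_t=Z^4\sum_{s:\,t\to s}\Gamma_s^{-1}B_{s,t-1}\Gamma_s^{-1},
\]
where the first sum is over pairs with $t'\to s$ or $t'=s$. Then $\|Y_{t_*}\|\le2(k+1)$, $\|V_t\|\le kZ^{-4}$ and $\sum_{t'\le t}V_{t'}\preceq2Y_{t-1}$.

By \eqref{incr}, up to a negligible error, $Y_t-Y_{t-1}$ is $\zeta_t$ times a predictable operator lying between $-2(k+1)V_t$ and $2(k+1)V_t$. Stop at the first time when $\|Y_t\|>3(k+1)$. The stopped martingale has increments of norm at most $Ck^2Z^{-4}$. By Remark \ref{tools} (iii), its predictable quadratic variation has norm at most $Ck^4Z^{-4}$. By Remark \ref{tools} (ii), we stop with probability at most $CT\exp(-cZ^4/k^4)\le e^{-3Z}$. If we never stop, \eqref{opbound} follows from the bound on the final value of $Y_t$.

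\medskip
\emph{Step 4. Sums over words.}
Fix $y\in\mc H$ with $\|y\|\le1$, and a deterministic set $\Omega$ of words of length $l\le3L$. We claim that, outside an event of probability $\exp(L^C-3Z)$, the bound \eqref{opbound} implies
\begin{equation}\label{words}
\Big|\sum_{\omega\in\Omega}\ip y{h_\omega}\Big|\le(4Z)^{-l-1}.
\end{equation}

We have $\ip y{h_\omega}=F_\omega\prod_{t\in\mc J(\omega)}\zeta_t$, where
\[
F_\omega=\ip y{\Gamma_{s_l}^{-1}O_l\Gamma_{s_{l-1}}^{-1}\cdots O_1\Gamma_{s_0}^{-1}v_{s_0}},\qquad O_i\in\{-A_{s_i,t_i},\bar B_{s_i}\}.
\]
Let $\mu_\omega=\prod_{i\ge1}\mu_{s_i,t_i}$. By \eqref{hyp}, \eqref{opbound} and Remark \ref{tools} (iii), every vector $z$ satisfies
\[
\sum_s\ip z{\Gamma_s^{-1}v_s}^2+\sum_{t\to s}\frac{\|A_{s,t}\Gamma_s^{-1}z\|^2+\|\bar B_s\Gamma_s^{-1}z\|^2}{\mu_{s,t}}\le CkZ^{-4}\|z\|^2 .
\]
Drop all constraints between the letters, and sum first over $s_0$, then over $(t_1,s_1)$, and so on. This gives
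\begin{equation}\label{square}
\sum_{\omega\in\Omega}F_\omega^2/\mu_\omega\le(CkZ^{-4})^{l+1}.
\end{equation}

It remains to compare the sum in \eqref{words} with this sum of squares. Define the \emph{label} of the letter $(s_0,s_0)$ to be $v_{s_0}$, and that of any other letter $(t,s)$ to be $A_{s,t}$, rounded to the corresponding net. The label of $(t,s)$ is $\F_{t-1}$-measurable. With a negligible change, $F_\omega$ is a deterministic function of $\omega$ and of the labels of its letters.

Split $\Omega$ into at most $(l+1)^{l+1}$ classes according to the order relations and equalities among $t_0,\dots,t_l$. Fix a class, and put $F_\omega=0$ outside it. Group together the letters with equal $t_i$, so that a word becomes a list of groups $u_1,\dots,u_m$ with strictly increasing times. Let $\mu(u)$ be the product of the weights of the letters in $u$, the initial letter having weight one. By \eqref{hyp}, the possible groups $u_i$ with a given time have total weight at most $k^{|u_i|}$.

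For $0\le i\le m$, fix $u_{i+1},\dots,u_m$ and arbitrary values of their labels. Let $\Xi_i$ be the sum over $u_1,\dots,u_i$ of $F_\omega$ times the $i$ factors $\zeta_t$ belonging to these groups, where $u_1,\dots,u_i$ carry their actual labels. For $i\ge1$ we have $\Xi_i=\sum_t\zeta_tH_t$. Here $H_t$ is the sum, over the groups $u_i$ with time $t$, of the corresponding $\Xi_{i-1}$ evaluated at the actual labels of $u_i$. Thus $H_t$ is $\F_{t-1}$-measurable. By the Azuma--Hoeffding inequality,
\[
\Q\Big(\Xi_i^2>6Zv,\ \sum_tH_t^2\le v\Big)\le2e^{-3Z}\qquad\text{for every }v>0.
\]
Take a union bound over dyadic $v\in[4^{-w},T^{CL}]$, over the classes, over $i$, and over all choices of the fixed groups and labels. There are at most $\exp(L^C)$ cases. Outside the exceptional event, the Cauchy--Schwarz inequality gives, for all these choices at once,
\[
\Xi_i^2\le12Z\Big(k^{|u_i|}\sum_{u_i}\Xi_{i-1}^2/\mu(u_i)+4^{-w}\Big).
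\]
In particular this holds when the fixed labels are the actual ones. We iterate from $i=m$ down to $i=1$, where $\Xi_0=F_\omega$, and then add up the classes. By \eqref{square}, the left side of \eqref{words} is at most $(CLkZ^{-3/2})^{l+1}$ plus a negligible term. This proves \eqref{words}, since $Z\ge U$.

\medskip
\emph{Step 5. Conclusion.}
Apply \eqref{words} for every $s$, every $l<3L$ and every $y$ in the net for $v_s$, taking for $\Omega$ the words of length $l$ for which $s$ is free. It follows that the right side of \eqref{rule} is at most $1/Z$ in absolute value for all $s$. Hence \eqref{telescope} holds.

Let $y$ be the unit vector in the direction of $\mc D^{-1}f$. Apply \eqref{words} to $y$ and all words of each length $l<3L$. For each $s$, apply it also to $\Gamma_sy/(2T)$ and the words of length $3L$ with $s(\omega)=s$. The inner product of \eqref{telescope} with $y$ is then at most $Z^4$ in absolute value. We have used \eqref{words} at most $\exp(L^C)$ times, so the total probability of failure is at most $e^{-2Z}$. Finally, $L^5Z^4+L^{13}\le Z^5$.
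\end{proof}

\begin{proof}[Proof of Lemma \ref{dirichlet}]
Let $F(z)=\sum_hf_hh^z$ and $G(z)=\sum_jr_j^z$. Then $FG=\sum_\rho c_\rho\rho^z$, where $c_\rho$ is the inner sum in the lemma. Let $\sigma=\sqrt{(\log L)/L}$. We have $|G|\le K:=C/\sigma$ on $\operatorname{Re}z\ge\sigma$, and $|G|\ge1/2$ on a line $\operatorname{Re}z=\sigma_0$, where $\sigma_0\ge2$ depends only on $q$.

Fix $u\in\R$ and $\sigma'\in[\sigma,3\sigma]$. The function $\log(K/|G|)$ is nonnegative and superharmonic on $\operatorname{Re}z\ge\sigma'$. So its Poisson integral over the line $\operatorname{Re}z=\sigma'$, evaluated at $\sigma_0+iu$, is at most $\log(2K)$. Hence
\[
\int_{u-1}^{u+1}\log\frac K{|G(\sigma'+iv)|}\,dv\le C\log(1/\sigma).
\]
Integrating in $\sigma'$, we see that the average of $-\log|G|$ over the disc with center $2\sigma+iu$ and radius $\sigma$ is at most $C\sigma^{-1}\log(1/\sigma)\le C\log U$. Since $\log|F|$ is subharmonic, Jensen's inequality shows that $|F(2\sigma+iu)|^2$ is at most $U^C$ times the average of $|FG|^2$ over this disc. Taking mean values in $u\in\R$, we obtain
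\begin{align*}
\sum_h|f_h|^2&\le U^C\sup_{\sigma\le\sigma'\le3\sigma}\sum_\rho|c_\rho|^2\rho^{2\sigma'}\\
&\le U^C\Big(T^{6\sigma}\sum_{\rho\ge2^{-w}}|c_\rho|^2+2^{-2\sigma w}(k+1)^2\sum_h|f_h|^2\Big).
\end{align*}
We have $T^{6\sigma}\le U^C$. The last term can be absorbed in the left side, because $\sigma w\ge L^{5/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{elliptic}]
Fix $f\in\mc H$ with $\|f\|=1$. Let $\mc C$ be the component of $n$ in the definition of a $t^-$-end, so that $|\mc C|\le Cw$ and $n=\max\mc C$. Choose a spanning tree of $\mc C$ and, for each of its edges $mm'$, a pair $h,h'$ with $|hb_m-h'b_{m'}|\le2^{t^-+w}$. Define rationals $r_m$, $m\in\mc C$, by $r_n=1$ and $hr_m=h'r_{m'}$ along the tree. They have height at most $T^{Cw}$. Since $\lambda_n\ge t^-+W$,
\[
\big|\log\big(b_m/(r_mb_n)\big)\big|\le2^{4w-W}.
\]
In particular, the $r_m$ listed in decreasing order satisfy the hypothesis of Lemma \ref{dirichlet}. For $\rho\ge2^{-w}$ put
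\[
p_\rho(x)=\sum_{m\in\mc C,\ 1\le h\le T,\ hr_m=\rho}\hat f(h)\,e(hb_mx),\qquad\Psi=\sum_\rho p_\rho,\qquad\Phi=\sum_\rho|p_\rho|^2.
\]
Each $p_\rho$ has at most $Cw$ terms, and $\Phi\le Cw^2$.

Let $hb_m$ be a frequency of $p_\rho$. It lies in $[2^{-w-1}b_n,Tb_n]$. Suppose that $h'b_{m'}$ is within $2^{t^-+w}$ of it, where $1\le|h'|\le T$ and $m'\le N$. Then $h'>0$ and $\lambda_{m'}\ge\lambda_n-2w$, so $m'\in\mc C$. Moreover $h'r_{m'}=\rho$, because the logarithms of distinct rationals of height at most $T^{Cw}$ differ by at least $T^{-2Cw}$, which is much larger than $2^{5w-W}$.

Let $Y=\ip fS$. By the last paragraph and \eqref{char}, both $\E_{t^-}(Y\overline\Psi)$ and $\E_{t^-}|\Psi|^2$ equal $\E_{t^-}\Phi$ up to negligible errors. The operator $\mc P=\E_{l_n+2w}-\E_{l_n-3w}$ is an orthogonal projection conditionally on $\F_{t^-}$, and $\mc P\Psi-\Psi$ is negligible by \eqref{char}. Therefore, up to negligible errors,
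\[
\E_{t^-}\ip f{\Sigma_nf}=\E_{t^-}(\mc PY)^2\ge2\operatorname{Re}\E_{t^-}(\mc PY\cdot\overline\Psi)-\E_{t^-}|\Psi|^2=\E_{t^-}\Phi .
\]
The function $\ip f{\Sigma_nf}-\Phi$ is bounded by $L^C$ and is $\F_{t^+}$-measurable up to a negligible error. When we integrate it against $\psi$, we may thus replace $\psi$ by $\E_{t^+}\psi$ and then compare with $\E_{t^-}\psi$. Up to a negligible error, this gives
\begin{equation}\label{compare}
\E\big(\psi\ip f{\Sigma_nf}\big)\ge\E(\psi\Phi)-L^C\,\E|\E_{t^+}\psi-\E_{t^-}\psi| .
\end{equation}

Let $\nu$ be the law of $y$. The integral operator on $L^2(\nu)$ with kernel $p_\rho(y-y')$ has rank at most $Cw$ and trace $p_\rho(0)$. Its squared Hilbert--Schmidt norm is $\E(\psi|p_\rho|^2)$, which is therefore at least $|p_\rho(0)|^2/(Cw)$. Summing over $\rho$ and using Lemma \ref{dirichlet}, we get $\E(\psi\Phi)\ge U^{-C}$. Together with \eqref{compare}, this proves the proposition.
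\end{proof}

\begin{proof}[Proof of Proposition \ref{rare}]
We may assume that $J\ge1$. There are at most $pL$ rounds. A \emph{probe} is a random choice of one selected end from each round, made uniformly and independently. We first bound $\P(\mc E(\tau))$ from below, and then pass to $\Q$.

\medskip
\emph{Step 1. Lebesgue measure.}
Let $y$ be uniform on $[0,1/2)$, and take independent probes, independent of $y$. Let $\ell_i$ be the list of the phases $\theta_n(y)$ of all ends in the $i$-th probe, rounded to multiples of $2^{-w}$. Given the probe, $\ell_i$ takes at most $e^H$ values, where $H=pL^8$. Let $\eta_k$ be the conditional entropy of $\ell_{k+1}$ given $\ell_1,\dots,\ell_k$ and all the probes. The sequence $\eta_k$ is nonincreasing and lies in $[0,H]$.

Let $n_0=\lceil L^{24}\tau^{-2}\rceil$. There is $k\le Cn_0^2H$ with $n_0(\eta_k-\eta_{k+n_0})\le10^{-6}$. Condition on the probes and on $\ell_1,\dots,\ell_k$. The relative entropy of the law of $(\ell_{k+1},\dots,\ell_{k+n_0})$ with respect to the product of its marginals has expectation
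\[
\sum_{0\le i<n_0}(\eta_k-\eta_{k+i})\le10^{-6}.
\]
By the inequalities of Pinsker and Markov, we can fix the first $k$ probes and values of $\ell_1,\dots,\ell_k$ with two properties. First, these values have probability at least $e^{-kH}/10$. Second, under the conditional law $\nu$ of $y$, the total variation distance between the above law and the product of its marginals is at most $1/100$, on average over the next $n_0$ probes.

Let $y,y'$ be independent with law $\nu$. The density $\psi$ of $x=y-y'$ is at most $e^V/2$, where $V=Cn_0^2H^2\le U^C$. Note that $V$ does not depend on $R$. By the chain rule for relative entropy and Pinsker's inequality, the sum of $(\E|\E_{t^+}\psi-\E_{t^-}\psi|)^2$ over all intervals is at most $2V$. So the average of $\E|\E_{t^+}\psi-\E_{t^-}\psi|$ over the intervals of a round is at most $\sqrt{2V/R}$. We choose $R=\lceil L^CV\tau^{-2}\rceil$. By Proposition \ref{elliptic}, the mean of the covariance of each round under $\psi$ is $\succeq2\tau I$.

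For each round, consider the sample average of $\Sigma_n(x)$ over the next $n_0$ probes. Apply Remark \ref{tools} (ii) for fixed $x$. With probability at least $0.99$, all the sample averages are within $\tau/4$ of the covariances of their rounds. On the other hand, by Lemma \ref{basic} (iii), $\Sigma_n(y-y')$ is determined up to a negligible error by the rounded phases of $y$ and $y'$. Replace the joint laws of these lists by the products of their marginals. This changes probabilities by at most $0.02$, and it makes the $n_0$ terms of each sample average independent and identically distributed. So with probability at least $0.97$, all the sample averages are within $\tau/4$ of the means under $\psi$. We conclude that $\E(\psi\mathbf 1_{\mc E(\tau)})\ge0.96$. Hence
\begin{equation}\label{leb}
\P(\mc E(\tau))\ge e^{-V}.
\end{equation}

\medskip
\emph{Step 2. Biased laws.}
Let $\eps=e^{-V}/100$. Take $n_1=\lceil L^{24}V\tau^{-2}\rceil$ new probes, and let $\mc E'(u)$ be the event that all the corresponding sample averages are $\succeq uI$. For every fixed $x$, with probability at least $1-\eps$ over the probes, all these averages are within $\tau/8$ of the covariances of their rounds.

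Fix the probes. Let $\theta(x)\in(\R/\Z)^d$ be the list of the phases of their ends, where $d\le Cwn_1pL\le U^C$. Let $A$ be the open $2^{-w}$-neighborhood of $\theta(\mc E'(7\tau/8))$ in the maximum metric. Let $\chi$ be the probability density on $(\R/\Z)^d$ proportional to $\prod_i\cos^{2K}(\pi y_i)$, where $K=2^{3w}$. It gives mass at most $d(2K+1)\exp(-2^w)\le\eps$ to the complement of the $2^{-w}$-neighborhood of zero. By Lemma \ref{basic} (iii), the function $F(x)=(\mathbf 1_A*\chi)(\theta(x))$ satisfies
\[
\tfrac12\mathbf 1_{\mc E'(7\tau/8)}\le F\le\mathbf 1_{\mc E'(3\tau/4)}+\eps .
\]

The function $F$ is a sum of at most $2^{4wd}$ exponentials with coefficients of modulus at most one. Its frequencies are combinations of $d$ numbers with integer coefficients in $[-K,K]$. Call $t$ exceptional if it is within $5wd+2V$ of $\log_2|\gamma|$ for one of these frequencies $\gamma$. By Lemma \ref{scales}, there are at most $U^C$ exceptional times. We choose $Z_0\le U^C$ larger than ten times this bound, and larger than $2V+10$.

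Let $F_t=\E_tF\ge0$. If $t$ is not exceptional, then $|F_t-F_{t-1}|\le\eps/T$ by \eqref{char}. For every $t$ we have $\E_\Q(F_t\mid\F_{t-1})\ge(1-2/Z)F_{t-1}$. Hence $\E_\Q F=\E_\Q F_T\ge\frac12\E F-\eps$. Averaging over the probes and using \eqref{leb}, we get
\[
\Q(\mc E(\tau/2))\ge\tfrac14\big(\P(\mc E(\tau))-\eps\big)-3\eps\ge e^{-V}/8\ge e^{-Z/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduce} we may work under Assumption \ref{ass}. Take $R$ and $Z_0$ from Proposition \ref{rare}, and let
\[
Z=\max\big(Z_0,U,(pR)^2\big)\le U^C,\qquad\kappa=L^{-11}.
\]
For each arc with endpoints in $T^{-1}\Z$, take the two polynomials of Remark \ref{tools} (i) and subtract their means. Let $\mc I\subset\mc H$ be the resulting family. Every arc lies between two such arcs whose lengths differ by at most $2/T$. For $g\in\mc I$ we have $|\ip g{\E S}|\le\sum_n\|g\|_\infty/b_n\le CL$, and $S-\E_TS$ is negligible. Therefore
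\begin{equation}\label{goal}
ND_N(b_nx)\le\max_{g\in\mc I}\Big|\sum_{s\le T}\xi_s\ip g{v_s}\Big|+CL .
\end{equation}

\medskip
\emph{Step 1. The law.}
We define biases $g_s=\alpha_s+\beta_s$ from left to right, so the levels are visited in the order $J,J-1,\dots,0$. On each interval of level $j$, the $\alpha_s$ are given by Proposition \ref{local} with $X=2^j$, which applies by \eqref{fewends}. For each level we will define an intended drift $\Delta_j\in\mc H$, and we put
\[
E_j=\sum_{s\text{ in level }j}\xi_sv_s-\Delta_j .
\]
At level $J$, let $\beta_s=0$ and $\Delta_J=0$.

Let $j<J$. Let $\Pi_j$ be the orthogonal projection onto polynomials of degree at most $K_j=\lfloor2^jZ^{-18}\rfloor$. Let $\Sigma^{(1)},\dots,\Sigma^{(p)}$ be the covariances of the rounds of level $j$, from left to right. Put
\[
M_0=\Pi_jE_{j+1},\qquad M_i=\Pi_j(I-\kappa\Sigma^{(i)})M_{i-1}.
\]
The vector $M_{i-1}$ is known when round $i$ begins. Let $M_i^\circ=M_i$ if $\|M_i\|_\infty\le2^jZ^{-2}$, and $M_i^\circ=0$ otherwise. If $n$ is a selected end of round $i$ and $s\in I_n$, let
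\[
\beta_s=-\frac\kappa{Rm_j}\,\ip{M_{i-1}^\circ}{v_s}\prod_{s_n<t<s}(1+g_t\xi_t)^{-1}.
\]
Let $\beta_s=0$ at all other times. By Lemma \ref{basic} (i) and induction on $s$, we have $|\beta_s|\le2L^{13}Z^{-2}\le1/Z$. Finally, let $\Delta_j=-\kappa\sum_{i\le p}\Sigma^{(i)}M_{i-1}^\circ$. This defines a law $\Q$ with biases in $[-2/Z,2/Z]$. We always have $\|E_j\|\le T^3$.

\medskip
\emph{Step 2. The error of one level.}
We claim that for every fixed $f\in\mc H$ and $j\le J$,
\begin{equation}\label{level}
|\ip f{E_j}|\le Z^6|f|_{2^j}
\end{equation}
outside an event of probability $Ze^{-2Z}$.

By Proposition \ref{local}, the sum of $(\xi_s-\beta_s)\ip f{v_s}$ over level $j$ is at most $pRZ^5|f|_{2^j}$ in absolute value, outside an event of probability $pRe^{-2Z}$. For a selected end $n$ of round $i$, let $Y_n=\sum_{s\in I_n}\beta_s\ip f{v_s}$. The product in the definition of $\beta_s$ cancels the density of $\Q$, so
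\[
\E_\Q(Y_n\mid\F_{s_n})=-\frac\kappa{Rm_j}\ip f{\Sigma_nM_{i-1}^\circ}.
\]
These conditional means add up to $\ip f{\Delta_j}$. The blocks are disjoint, so the remaining part of $\ip f{E_j}$ is a martingale with at most $pR2^j$ increments. On a block, the conditional density of $\Q$ with respect to $\P$ is at most $2$. Hence Lemma \ref{basic} gives $|Y_n|\le L^C\|f\|_\infty$ and $\E_\Q(Y_n^2\mid\F_{s_n})\le L^C\|f\|^2$. By Remark \ref{tools} (ii), the martingale is at most $Z^2|f|_{2^j}$ in absolute value outside an event of probability $e^{-2Z}$. This proves the claim.

\medskip
\emph{Step 3. Choice of $x$.}
Let $\mc N$ be the union of the nets for all the $\Sigma_n$. For $j<J$, let $\mc W_{j+1}$ consist of the functions $(I-\Pi_j)g$, $g\in\mc I$, and of all functions $O_1\cdots O_if$ with $0\le i\le p$. Here each factor $O_l$ has the form $\Pi_j(I-\kappa\Sigma)\Pi_j$ with $\Sigma\in\mc N$, and $f$ is one of
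\[
\Pi_j\phi_y\quad\big(y\in(8T)^{-1}\Z\big),\qquad\kappa\Pi_j\Sigma(I-\Pi_j)g\quad(\Sigma\in\mc N,\ g\in\mc I).
\]
Let $\mc W_0=\mc I$. These families are deterministic, and together they have at most $\exp(pL^7)\le e^{Z/2}$ elements. So \eqref{level} holds for all $j$ and all $f\in\mc W_j$, outside an event of probability $e^{-Z}$. By Proposition \ref{rare}, there is a point $x\in\mc E(\tau/2)$ at which all these bounds hold. We fix such an $x$.

Let $j<J$. The operators $O_l$ are symmetric contractions. If $f=\Pi_jf$, then $|f|_{2^{j+1}}\le C2^{j/2}\|f\|$, and $\ip f{M_i}$ is an average of numbers $\ip{O_1\cdots O_if}{E_{j+1}}$, up to a negligible error. Take $f=\Pi_j\phi_y$, which has norm $\sqrt{2K_j}$. By Bernstein's inequality, the supremum of $|M_i|$ is at most twice its maximum on the grid. So $\|M_i\|_\infty\le CZ^6(2^jK_j)^{1/2}\le2^jZ^{-2}$. Thus $M_i^\circ=M_i$ for all $i$, and
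\[
E_{j+1}+\Delta_j=M_p+(I-\Pi_j)E_{j+1}-\kappa\sum_{i=1}^p(I-\Pi_j)\Sigma^{(i)}M_{i-1}.
\]

We test the three terms against $g\in\mc I$. Since $x\in\mc E(\tau/2)$, we have $\|M_p\|\le(1-\kappa\tau/2)^pT^3\le1$. The bound $|\hat g(h)|\le2/|h|$ gives
\[
\|(I-\Pi_j)g\|^2\le\frac C{K_j+1}\le CZ^{18}2^{-j},\qquad|(I-\Pi_j)g|_{2^{j+1}}\le CZ^9 .
\]
By \eqref{level}, the second term contributes at most $CZ^{15}$. The third contributes at most $CpZ^{15}$, by the averaging argument above with $f=\kappa\Pi_j\Sigma(I-\Pi_j)g$. Also, $|\ip g{E_0}|\le CZ^6\sqrt L$. Since
\[
\sum_{s\le T}\xi_sv_s=E_0+\sum_{j<J}(E_{j+1}+\Delta_j),
\]
inequality \eqref{goal} yields $ND_N(b_nx)\le CLpZ^{15}\le U^C$. This proves the theorem for large $N$. The remaining values of $N$ are covered by increasing $C$.
\end{proof}

\end{document}
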